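\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator*{\av}{av}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Digitally restricted Weyl sums from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bounds of Shparlinski and Thuswaldner for Weyl sums over integers whose binary digit sum is prescribed, either exactly or modulo $m$. One of the four terms in their bounds disappears. Our reduction to Vinogradov's mean value needs no large sieve and no optimisation of parameters. We also prove the mean value theorem itself, by a compact form of the arguments of Wooley (2019) and of Guo, Li, Yung and Zorin-Kranich (2021). Nothing deeper than H\"older's inequality and Dirichlet's approximation theorem is assumed.
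\end{abstract}

\keywords{Sum of digits, Weyl sum, Vinogradov mean value theorem}
\subjclass[2020]{11A63, 11L07, 11L15}

\maketitle

\section{Introduction}

\subsection{Motivation and set-up}
Exponential sums over integers with a restricted digit sum go back to Gel'fond~\cite{Gel}, who prescribed the digit sum modulo an integer. Mauduit and S\'ark\"ozy~\cite{MS} treated the sparser sets on which it is constant. Sums with polynomial phases over such sets appear in the work of Banks, Conflitti and Shparlinski~\cite{BCS} and in digital versions of Waring's problem~\cite{TT}. For real polynomials of degree $d$, Shparlinski and Thuswaldner~\cite{ST} obtained bounds whose exponent of saving has order $d^{-2}$, as for unrestricted Weyl sums. Our aim is a simple proof of these bounds.

Write $\sigma(n)$ for the number of ones in the binary expansion of $n$, and put
$$
\cE_{k,m}(r)=\{0\le n<2^r:~\sigma(n)\equiv k \pmod m\},\qquad
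\cG_s(r)=\{0\le n<2^r:~\sigma(n)=s\}.
$$
Given $f\in\R[Z]$ and an integer $\ell\ge1$, the sums in question are
$$
U_f(r,\ell,k,m)=\sum_{n\in\cE_{k,m}(r)}\e(\ell f(n))
\qquad\text{and}\qquad
S_f(r,\ell,s)=\sum_{n\in\cG_s(r)}\e(\ell f(n)),
$$
where $\e(z)=\exp(2\pi iz)$.

The proof in~\cite{ST}, which is the only earlier one we know of, begins by separating the low digits from the high ones and applying Cauchy's inequality. This idea comes from~\cite{BCS}, and we keep it. We simplify each of the three remaining ingredients.

The first is a bound for Weyl sums that is uniform in an integer multiplier~\cite[Lemma~3.2]{ST}. It is obtained there by reopening the large sieve argument of~\cite[Section~5.2]{Vau}, with a new spacing count and an auxiliary parameter. We use one application of Cauchy's inequality and sum a geometric series along each line in a Vinogradov system. The resulting bound has one term fewer.

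The second is the optimisation of a five-term expression by means of~\cite[Lemma~2.4]{GK}. We fix the cut between low and high digits at the outset, and nothing is left to optimise. One computation then covers both kinds of sets and also the twisted sums of~\cite{ST}.

The third, and by far the deepest, is the sharp Vinogradov mean value theorem of Bourgain, Demeter and Guth~\cite{BDG} and Wooley~\cite{W16,W19}, which is quoted in~\cite{ST}. The shortest earlier proof for all degrees that we know of is due to Guo, Li, Yung and Zorin-Kranich~\cite{GLYZ}; see~\cite[Appendix~B]{JL} for a $p$-adic version and~\cite{HB} for the cubic case. We give a complete proof. Its bilinear means and their recursion are Wooley's~\cite{W19}, and the way of closing the recursion is taken from~\cite{GLYZ}. What we add is an induction hypothesis about random sequences which is stable under both restriction to a residue class and reweighting. One short lemma then performs the rescaling and the descent in degree. It replaces the uncertainty principle, the weight functions and the separate bootstrap for curves with torsion in~\cite{GLYZ}. It also lets us work with polynomials congruent to monomials modulo $p$ only, where~\cite{W19} keeps track of a large power of $p$.

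\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:prep} deals with unrestricted Weyl sums, and Section~\ref{sec:digits} with digital restrictions. For a reader who grants the mean value theorem, as~\cite{ST} does, these two sections are the whole proof. The mean value theorem is proved in Section~\ref{sec:mvt}, independently of the rest. Section~\ref{sec:comments} contains some comments.

\section{Main results}\label{sec:main}

\subsection{Notation}
Throughout, $f\in\R[Z]$ has degree $d\ge3$ and leading coefficient $\alpha$, and the integers $a$ and $q\ge1$ satisfy
\begin{equation}\label{eq:approx}
\gcd(a,q)=1,\qquad |\alpha-a/q|<q^{-2}.
\end{equation}
We set
\begin{equation}\label{eq:Delta}
\Delta=\left(\frac{\ell}{q}\right)^{1/(d^2-2d+2)}+2^{-r/(d^2-3d+3)}
+\left(\frac{q}{2^{(d-1)r}}\right)^{1/(d-1)^2}.
\end{equation}
As usual, $\|z\|$ is the distance from $z$ to $\Z$. A statement involving $\varepsilon$ is asserted for every $\varepsilon>0$. Unless we say otherwise, implied constants depend only on $\varepsilon$ and the degree. References to~\cite{ST} are to its arXiv version.

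\subsection{Digit sums in a residue class}

\begin{theorem}\label{thm:cong}
For all integers $r,\ell,m\ge1$ and $k$, we have
$$
U_f(r,\ell,k,m)\ll 2^{(1+\varepsilon)r}\Delta^{1/2}.
$$
\end{theorem}

The main theorem of~\cite{ST}, Theorem~2.1 there, is this bound with $\Delta$ replaced by the larger quantity
\begin{equation}\label{eq:old}
\Delta+\left(\ell\,2^{-(d-2)r}\right)^{1/(d(d-1))},
\end{equation}
and with a constant that may depend on $m$. So Theorem~\ref{thm:cong} contains it.

\subsection{Twists by digital sequences}
Let $t_n=(-1)^{\sigma(n)}$ be the Thue--Morse sequence. Let $\rho_n$ be the Rudin--Shapiro sequence, which is $1$ or $-1$ according as the number of pairs of adjacent ones in the binary expansion of $n$ is even or odd.

\begin{theorem}\label{thm:twist}
If $\omega_n$ is one of the sequences $t_n$, $\rho_n$ and $t_nt_{n+1}$, then
$$
\sum_{0\le n<2^r}\omega_n\e(\ell f(n))\ll 2^{(1+\varepsilon)r}\Delta^{1/2}.
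$$
\end{theorem}

\subsection{Fixed digit sums}

\begin{theorem}\label{thm:fixed}
For $0\le s\le r$, we have
$$
S_f(r,\ell,s)\ll 2^{(1/2+\varepsilon)r}\binom rs^{1/2}\Delta^{1/2}.
$$
\end{theorem}

Theorems~\ref{thm:twist} and~\ref{thm:fixed} contain~\cite[Theorems~2.6--2.8]{ST}, which again have~\eqref{eq:old} in place of $\Delta$.

\section{Preparations}\label{sec:prep}

\subsection{The mean value}
No digits occur in this section or in Section~\ref{sec:mvt}, and in both we reuse the letters $k$ and $s$. Put $s(k)=k(k+1)/2$. For $k\ge1$ and an integer $X\ge1$, let
$$
J_k(X)=\int_{[0,1]^k}\Bigl|\sum_{0\le n<X}\e(\theta_1n+\dots+\theta_kn^k)\Bigr|^{2s(k)}
\,d\theta_1\cdots d\theta_k .
$$
The following estimate of~\cite{BDG,W16,W19} is proved in Section~\ref{sec:mvt}.

\begin{lemma}\label{lem:mvt}
We have $J_k(X)\ll X^{s(k)+\varepsilon}$.
\end{lemma}

\subsection{Unrestricted Weyl sums}
Translating the variables to produce a linear phase is an idea of Vinogradov; see also its use inside a mean value in~\cite{W12}. The following arrangement needs no completion of sums and no large sieve.

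\begin{lemma}\label{lem:lines}
Let $k\ge1$ and $s=s(k)$. If $F\in\R[Z]$ has degree $k+1$ and leading coefficient $\beta$, then $T=\sum_{0\le x<X}\e(F(x))$ satisfies
$$
|T|^{2s}\ll X^{s-k-1}J_k(2X)\sum_{|n|\le sX^k}\min\left\{X,\|(k+1)\beta n\|^{-1}\right\}.
$$
\end{lemma}

\begin{proof}
For $\bz=(x_1,\dots,x_s,y_1,\dots,y_s)\in\Z^{2s}$ put
$$
P_j(\bz)=\sum_{i=1}^s(x_i^j-y_i^j),\qquad \Phi(\bz)=\sum_{i=1}^s(F(x_i)-F(y_i)).
$$
Let $\cV$ be the set of $\bz$ with $P_j(\bz)=0$ for $1\le j<k$. Expand $T^s$ and group the tuples $(x_1,\dots,x_s)$ by their first $k-1$ power sums. There are $O(X^{s-k})$ groups, so Cauchy's inequality gives
\begin{equation}\label{eq:V}
|T|^{2s}\ll X^{s-k}\sum_{\bz\in\cV\cap[0,X)^{2s}}\e(\Phi(\bz)).
\end{equation}

Write $\mathbf 1=(1,\dots,1)$. By the binomial theorem, $\cV$ is a disjoint union of lines $\bz+\Z\mathbf 1$. On each line $P_k$ has a constant value $n$, and
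$$
\Phi(\bz+t\mathbf 1)=\Phi(\bz)+(k+1)\beta nt .
$$
A line meets $[0,X)^{2s}$ in at most $X$ points, and these are consecutive. Its contribution to the sum in~\eqref{eq:V} is therefore a geometric series, of modulus at most $\min\{X,\|(k+1)\beta n\|^{-1}\}$.

If a line meets $[0,X)^{2s}$, then $|n|\le sX^k$ and the line has at least $X$ points in $[0,2X)^{2s}$. The number of points of $\cV\cap[0,2X)^{2s}$ with $P_k=n$ is a Fourier coefficient of the integrand of $J_k(2X)$, so it is at most $J_k(2X)$. Hence at most $J_k(2X)/X$ lines contribute for each $n$.
\end{proof}

For $h=1$ the next bound is well known, see~\cite[Theorem~5]{Bou}. We handle the multiplier by the standard device of choosing a fresh rational approximation, as for instance in~\cite[Section~4]{LS}.

\begin{lemma}\label{lem:weyl}
Let $\alpha$ satisfy~\eqref{eq:approx}. If in Lemma~\ref{lem:lines} we have $\beta=h\alpha$ with an integer $h\ne0$, then
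$$
T\ll X^{1+\varepsilon}\left(\frac{|h|}{q}+\frac1X+\frac{q}{X^{k+1}}\right)^{1/(k(k+1))}.
$$
\end{lemma}

\begin{proof}
From~\eqref{eq:approx} we get
\begin{equation}\label{eq:spacing}
\|n\alpha\|\ge \frac1q-\frac{|n|}{q^2}\ge\frac1{2q}\qquad(n\in\Z,\ 0<|n|\le q/2).
\end{equation}
Put $\gamma=(k+1)h\alpha$. Dirichlet's theorem provides coprime integers $b$ and $v$ with $1\le v\le 2q$ and $|v\gamma-b|<1/(2q)$. By~\eqref{eq:spacing}, this forces $(k+1)|h|v>q/2$.

Since $|\gamma-b/v|<v^{-2}$, the inequality~\eqref{eq:spacing} also holds for $\gamma$ and $v$. Thus, as $n$ runs through $\lceil v/2\rceil$ consecutive integers, the points $\gamma n$ are $1/(2v)$-separated modulo $1$. It follows that
\begin{align*}
\sum_{|n|\le sX^k}\min\{X,\|\gamma n\|^{-1}\}
&\ll\left(1+\frac{X^k}{v}\right)\Bigl(X+\sum_{j=1}^v\min\{X,v/j\}\Bigr)\\
&\ll X^{k+1}\left(\frac1v+\frac1X+\frac{v}{X^{k+1}}\right)\log(2X).
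\end{align*}
Now use $q/|h|\ll v\le2q$ together with Lemmas~\ref{lem:mvt} and~\ref{lem:lines}.
\end{proof}

\section{Estimates of Weyl sums with digital restrictions}\label{sec:digits}

\subsection{Sets with few blocks}
We use only one property of the digital sets. For $\cM\subseteq\{0,\dots,2^r-1\}$ and $0\le u\le r$, call the sets
$$
\{0\le y<2^u:~2^ux+y\in\cM\},\qquad 0\le x<2^{r-u},
$$
the \emph{$u$-blocks} of $\cM$.

\begin{prop}\label{prop:blocks}
If $\cM$ has at most $w$ distinct $u$-blocks for each $u$, then
$$
\Bigl|\sum_{n\in\cM}\e(\ell f(n))\Bigr|^2\ll w\,2^{(1+\varepsilon)r}\Delta\,\#\cM .
$$
\end{prop}

\begin{proof}
The bound is trivial if $\Delta\ge1$. Otherwise let $Y=2^u$ be the power of two with $1/(2\Delta)<Y\le1/\Delta$. Put $X=2^r/Y$ and $\kappa=(d-1)(d-2)$. The denominators of the three exponents in~\eqref{eq:Delta} are $\kappa+d$, $\kappa+1$ and $\kappa+d-1$. Each term of $\Delta$ is at most $1/Y$, and this says precisely that
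\begin{equation}\label{eq:three}
\max\left\{\frac{\ell Y^d}{q},\ \frac1X,\ \frac{q}{X^{d-1}}\right\}\le Y^{-\kappa}.
\end{equation}
In particular $0\le u\le r$.

For integers $0\le y,z<Y$ let
$$
T_{y,z}=\sum_{0\le x<X}\e\bigl(\ell f(Yx+y)-\ell f(Yx+z)\bigr).
$$
If $y\ne z$, the phase has degree $d-1$ in $x$ and leading coefficient $h\alpha$, where $h=d\ell Y^{d-1}(y-z)$, so that $0<|h|\le d\ell Y^d$. Lemma~\ref{lem:weyl} with $k=d-2$ and~\eqref{eq:three} give $T_{y,z}\ll X^{1+\varepsilon}/Y$. Also $T_{y,y}=X$. Hence, for any sets of integers $\cA\subseteq[0,X)$ and $\cB\subseteq[0,Y)$, Cauchy's inequality yields
\begin{equation}\label{eq:product}
\Bigl|\sum_{x\in\cA}\sum_{y\in\cB}\e(\ell f(Yx+y))\Bigr|^2
\le\#\cA\sum_{y,z\in\cB}T_{y,z}\ll X^{1+\varepsilon}\,\#\cA\,\#\cB .
\end{equation}
Grouping the $x$ by their blocks partitions $\cM$ into at most $w$ sets $\{Yx+y:~x\in\cA,\ y\in\cB\}$. By~\eqref{eq:product} and Cauchy's inequality, the squared modulus of the sum over $\cM$ is $O(wX^{1+\varepsilon}\#\cM)$. It remains to note that $X\le2^r$ and $X<2^{r+1}\Delta$.
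\end{proof}

\subsection{Proof of Theorems~\ref{thm:cong} and~\ref{thm:fixed}}
We have $\sigma(2^ux+y)=\sigma(x)+\sigma(y)$ for $0\le y<2^u$. So a $u$-block of $\cE_{k,m}(r)$ or of $\cG_s(r)$ is determined by $\sigma(x)$, and Proposition~\ref{prop:blocks} applies with $w=r+1$. Since $\#\cE_{k,m}(r)\le2^r$ and $\#\cG_s(r)=\binom rs$, both theorems follow. \qed

\subsection{Proof of Theorem~\ref{thm:twist}}
Write $n=2^ux+y$. As a function of $y$, the sequence $t_n$ is determined by $t_x$, and $\rho_n$ is determined by $\rho_x$ and the parity of $x$. Moreover $t_nt_{n+1}=t_yt_{y+1}$ unless $y=2^u-1$. In each case Proposition~\ref{prop:blocks} applies with $w=4$ to the two sets on which $\omega_n=1$ and $\omega_n=-1$. \qed

\section{Proof of the mean value theorem}\label{sec:mvt}

\subsection{Random sequences and their symmetries}
Fix a prime $p>8$. All degrees $k$ and $\nu$ below are less than $p$, and implied constants may depend on $p$.

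A \emph{random sequence} is a bounded random function $W:\Z\to\mathbb C$ which vanishes outside a fixed finite set, and whose distribution is invariant under multiplication by constants of modulus $1$. A polynomial $\psi\in\R[Z]$ is a \emph{symmetry} of $W$ if $n\mapsto W(n)\e(\psi(n))$ has the same distribution as $W$. The symmetries form an additive group containing $\R$ and $\Z[Z]$. For an integer $B\ge0$, we say that $W$ has \emph{type $(k,B)$} if it has symmetries $p^{-kB}\varphi_1,\dots,p^{-kB}\varphi_k$ with
$$
\varphi_j\in Z^j+p\Z[Z]\qquad(1\le j\le k).
$$
The degrees of the $\varphi_j$ are not restricted.

For integers $a\ge0$ and $x$, put
$$
g_a(x)=p^a\Bigl|\sum_{n\equiv x\ (p^a)}W(n)\Bigr|^2 .
$$
Thus $g_0$ does not depend on $x$. We write $\av$ for the mean value of a periodic function over the indicated integers. The inequalities of Cauchy and H\"older give
\begin{equation}\label{eq:trivial}
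g_a(x)^t\le p^{t(c-a)}\av_{x'\equiv x\ (p^a)}g_c(x')^t\qquad(0\le a\le c,\ t\ge1).
\end{equation}
Let $D_k(B)$ be the least constant such that
$$
\E\, g_0^{s(k)}\le D_k(B)\,\E\av_{x\in\Z} g_B(x)^{s(k)}
$$
for every $W$ of type $(k,B)$. By~\eqref{eq:trivial}, we have $D_k(B)\le p^{s(k)B}$.

\begin{prop}\label{prop:D}
For $1\le k<p$, we have $D_k(B)\ll p^{\varepsilon B}$.
\end{prop}

\begin{proof}[Deduction of Lemma~\ref{lem:mvt}]
Let $p$ be the least prime exceeding $\max\{k,8\}$, and choose $B$ with $X\le p^B<pX$. Take $\theta_0,\dots,\theta_k$ independent and uniform in $\R/\Z$. Put $W(n)=\e(\theta_0+\theta_1n+\dots+\theta_kn^k)$ for $0\le n<X$, and $W(n)=0$ otherwise. Then $W$ has type $(k,B)$ and $g_B\le p^B$. Hence
\[
J_k(X)=\E\,g_0^{s(k)}\le D_k(B)p^{s(k)B}\ll X^{s(k)+\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Restriction to a residue class}

\begin{lemma}\label{lem:local}
Let $\nu,c\ge1$ and $x\in\Z$. Suppose that a random sequence $W$ has symmetries $p^{-\nu c}\psi_1,\dots,p^{-\nu c}\psi_\nu$, where $\psi_i\in\Z[Z]$ and the derivatives $\psi_i'$ span the vector space $\F_p[Z]/(Z-x)^\nu$.
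\begin{itemize}
\item[(i)] $W$ has symmetries $p^{-\nu c}\chi_1,\dots,p^{-\nu c}\chi_\nu$ with $\chi_j\in(Z-x)^j+(Z-x)^{\nu+1}\Z[Z]$. Modulo $p$, each $\chi_j$ is a linear combination of $1,\psi_1,\dots,\psi_\nu$.
\item[(ii)] For $1\le a\le c$, we have
$$
\E\, g_a(x)^{s(\nu)}\le D_\nu(c-a)\,\E\av_{x'\equiv x\ (p^a)}g_c(x')^{s(\nu)} .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\psi_i=\sum_jm_{ij}(Z-x)^j$. By hypothesis the matrix $(jm_{ij})_{1\le i,j\le\nu}$ is invertible modulo $p$, so $(m_{ij})_{1\le i,j\le\nu}$ has an inverse modulo $p^{\nu c}$. Apply this inverse to the $\psi_i$, and subtract suitable constants and elements of $p^{\nu c}\Z[Z]$. This gives~(i).

Since $a\ge1$, we have $\chi_j(x+p^aZ)=p^{ja}\varphi_j(Z)$ with $\varphi_j\in Z^j+p\Z[Z]$. So $W^*(n)=W(x+p^an)$ has the symmetries $p^{ja-\nu c}\varphi_j$, and hence also their integer multiples $p^{-\nu(c-a)}\varphi_j$. Thus $W^*$ has type $(\nu,c-a)$. The functions attached to $W^*$ are $g^*_i(z)=p^{-a}g_{a+i}(x+p^az)$, and~(ii) follows from the definition of $D_\nu(c-a)$.
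\end{proof}

\subsection{Proof of Proposition~\ref{prop:D}}
We use induction on $k$. For $k=1$, the number $\E\,W(n)\overline{W(n')}$ is unchanged on multiplication by $\e(p^{-B}(\varphi_1(n)-\varphi_1(n')))$. Now $\varphi_1(n)-\varphi_1(n')$ is $n-n'$ times an integer prime to $p$, so this number vanishes unless $n\equiv n'\pmod{p^B}$. Hence $\E\,g_0=\E\av_xg_B(x)$, and $D_1(B)\le1$.

Let $k\ge2$ and $s=s(k)$, and assume the result for all smaller degrees. Let $\eta$ be the infimum of the $\xi\ge0$ for which $D_k(B)\ll p^{\xi B}$. We suppose that $\eta>0$ and derive a contradiction.

Take $W$ of type $(k,B)$ with $B\ge1$, not almost surely zero, and scale it so that $\E\av_xg_B(x)^s=1$. We write $A\lesssim A'$ if $A\ll p^{\varepsilon B}A'$ for every $\varepsilon>0$, uniformly in $W$, $B$ and the integers $a,b$ below. Choose $(x,y)$, independently of $W$, uniformly among the pairs in $\{0,\dots,p^B-1\}^2$ with $x\not\equiv y\pmod p$. Define
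$$
K_\nu(a,b)=\E\,g_a(x)^{s(\nu)}g_b(y)^{s-s(\nu)}\qquad(0\le\nu<k,\ 1\le a,b\le B),
$$
where the expectation is over $W$, $x$ and $y$. As $p>k$, the polynomials $\varphi_1,\dots,\varphi_k$ satisfy the hypothesis of Lemma~\ref{lem:local} at every integer, with $\nu=k$ and $c=B$. Therefore
\begin{equation}\label{eq:start}
K_0(a,b)=\E\,g_b(y)^s\le D_k(B-b)\lesssim p^{\eta(B-b)},
\qquad K_\nu(a,b)\lesssim p^{\eta B},
\end{equation}
where the second bound follows from the first by H\"older's inequality. We put
$$
b_\nu=\frac{k-\nu+1}{\nu}\,b\quad(1\le\nu<k),\qquad b_0=kb .
$$

\smallskip
\noindent\emph{Step 1: descent in degree.} Suppose that $1\le\nu<k$, that $kb\le B$ and that $b_\nu$ is an integer. We claim that
\begin{equation}\label{eq:descent}
K_\nu(a,b)\lesssim K_\nu(b_\nu,b)\qquad(1\le a\le b_\nu).
\end{equation}
Fix $x$ and $y$. Lemma~\ref{lem:local}(i), applied to $\varphi_1,\dots,\varphi_k$ at $y$, gives symmetries $p^{-kB}\chi_j$ with
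$$
\chi_j\in(Z-y)^j+(Z-y)^{k+1}\Z[Z]\qquad(1\le j\le k).
$$
Modulo $p$ each $\chi_j$ has degree at most $k$, so $\chi_j\equiv(Z-y)^j\pmod p$.

Since $\nu b_\nu=(k-\nu+1)b\le kB$, the $\nu$ polynomials $p^{-\nu b_\nu}\chi_j$ with $k-\nu<j\le k$ are symmetries of $W$. They take integer values on the class of $y$ modulo $p^b$, so they leave $g_b(y)$ unchanged, as do the constant symmetries. All of them therefore remain symmetries when the distribution of $W$ is weighted by $g_b(y)^{s-s(\nu)}$ and renormalised. (If this weight vanishes almost surely, the pair $(x,y)$ contributes nothing.)

Modulo $p$, the derivatives of these $\chi_j$ span the products of $(Z-y)^{k-\nu}$ with the polynomials of degree less than $\nu$. As $Z-y$ is a unit in $\F_p[Z]/(Z-x)^\nu$, they span this quotient. Apply Lemma~\ref{lem:local}(ii) with $c=b_\nu$ to the weighted distribution, clear the normalising factor, and average over $(x,y)$. We obtain $K_\nu(a,b)\le D_\nu(b_\nu-a)K_\nu(b_\nu,b)$, and~\eqref{eq:descent} follows from the induction hypothesis.

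\smallskip
\noindent\emph{Step 2: iteration.} For $1\le\nu<k$ and $\theta=1/(k-\nu+1)$, we have the identity
$$
s(\nu)=\theta\bigl(s-s(k-\nu)\bigr)+(1-\theta)s(\nu-1).
$$
Since $(x,y)$ and $(y,x)$ have the same distribution, H\"older's inequality gives
\begin{equation}\label{eq:holder}
K_\nu(a,b)\le K_{k-\nu}(b,a)^{\theta}K_{\nu-1}(a,b)^{1-\theta}.
\end{equation}
Put $\lambda_{0,n}=1$ for all $n\ge0$, and for $1\le\nu<k$ define
\begin{equation}\label{eq:lambda}
\lambda_{\nu,0}=0,\qquad
\lambda_{\nu,n+1}=\frac1\nu\,\lambda_{k-\nu,n}+\frac{k-\nu}{k-\nu+1}\,\lambda_{\nu-1,n}.
\end{equation}
We claim that for each fixed $n\ge0$ and for $0\le\nu<k$,
\begin{equation}\label{eq:iterate}
K_\nu(a,b)\lesssim p^{\eta(B-\lambda_{\nu,n}b)}
\qquad\text{if}\quad (k!)^n\mid b,\quad k^{n+1}b\le B,\quad 1\le a\le b_\nu .
\end{equation}
When $n=0$ or $\nu=0$, this is~\eqref{eq:start}. Assume~\eqref{eq:iterate} for $n$, let $\nu\ge1$, and let $a$ and $b$ satisfy the conditions for $n+1$. By~\eqref{eq:descent} and~\eqref{eq:holder},
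$$
K_\nu(a,b)\lesssim K_{k-\nu}(b,b_\nu)^{\theta}K_{\nu-1}(b_\nu,b)^{1-\theta}.
$$
The case $n$ applies to both factors, because $(k!)^n\mid b_\nu$ and
$$
b_\nu\le b_{\nu-1}\le kb,\qquad b\le\frac{(\nu+1)(k-\nu+1)}{(k-\nu)\nu}\,b=(b_\nu)_{k-\nu}.
$$
As $\theta b_\nu=b/\nu$, the recursion~\eqref{eq:lambda} now gives~\eqref{eq:iterate} for $n+1$.

Sum~\eqref{eq:lambda} over $1\le\nu<k$. On the right, each $\lambda_{j,n}$ with $1\le j<k$ receives the coefficient $\frac1{k-j}+\frac{k-j-1}{k-j}=1$, while $\lambda_{0,n}$ receives $\frac{k-1}k$. Hence
$$
\sum_{\nu=1}^{k-1}\lambda_{\nu,n}=\frac{k-1}{k}\,n .
$$
We can therefore fix $n\ge1$ and $1\le\nu<k$, depending only on $k$ and $\eta$, with $\eta\lambda_{\nu,n}\ge s+1$. For large $B$, let $b$ be the greatest multiple of $(k!)^n$ with $k^{n+1}b\le B$. Then~\eqref{eq:trivial} and~\eqref{eq:iterate} give
$$
K_\nu(1,1)\le p^{sb}K_\nu(1,b)\lesssim p^{\eta B-b}.
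$$
Since $b\gg B$, there is $\xi$ with $0<\xi<\eta$, independent of $W$ and $B$, such that
\begin{equation}\label{eq:gain}
K_\nu(1,1)\ll p^{\xi B}.
\end{equation}

\smallskip
\noindent\emph{Step 3: return to $D_k$.} We use the simplest form of the dichotomy of Bourgain and Guth~\cite{BG}. Let $G\ge G'$ be the two largest of the $p$ numbers $g_1(0),\dots,g_1(p-1)$. The triangle inequality gives $g_0^{1/2}\le(G/p)^{1/2}+(pG')^{1/2}$, so
$$
g_0^s\le(4/p)^sG^s+(4p)^sG^{s(\nu)}(G')^{s-s(\nu)} .
$$
Taking expectations and using~\eqref{eq:start}, we find that
$$
\E\,g_0^s\le p(4/p)^sD_k(B-1)+p^2(4p)^sK_\nu(1,1).
$$
Here $p(4/p)^s\le1$, because $p>8$ and $s\ge3$. By~\eqref{eq:gain}, it follows that
$$
D_k(B)\le D_k(B-1)+O(p^{\xi B})
$$
for all large $B$. Summation gives $D_k(B)\ll p^{\xi B}$, which contradicts $\xi<\eta$. Hence $\eta=0$. \qed

\section{Comments}\label{sec:comments}

The removal of the last term of~\eqref{eq:old} matters even for $\ell=1$. If $d=3$ and $\alpha=\sqrt2$, we may take $q$ of order $2^{10r/9}$. Theorem~\ref{thm:cong} then gives $U_f(r,1,k,m)\ll2^{(1-1/9+\varepsilon)r}$, whereas~\cite[Corollary~2.3]{ST} has $1/12$ in place of $1/9$.

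For $m=1$, Theorem~\ref{thm:cong} is a bound for unrestricted Weyl sums. When $d\ge7$, $\ell=1$ and $q$ has order $2^{(d-1)r/2}$, it is stronger than Weyl's inequality. We know of no way to reach a saving of order $d^{-2}$ without a mean value theorem, which is why we have included a proof of one.

We have not treated the logarithmic variants~\cite[Theorems~2.5 and~2.14]{ST}. They rest on a mean value estimate without the factor $X^\varepsilon$ above the critical exponent, and that estimate is not proved here.

\end{document}
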